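\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Pp}{\mathbb P}

\begin{document}

\title{The injectivity radius of moduli of curves at a random point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
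We study the moduli space of genus $g$ curves, with its Teichm\"uller metric, around a Weil--Petersson random point. We show that, with probability tending to one, every quasiconformal self-map of dilatation less than $(\log g)^{1/10}$ is isotopic to a product of Dehn twists about disjoint short geodesics. The exponent cannot be raised above $2$. We then determine the limit law of the injectivity radius of $\M_g$ and of its level covers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

It has been known since the nineteenth century that a general curve of genus $g\geq3$ has no nontrivial automorphisms. Near a general point $X$, the moduli space $\M_g$ is therefore a copy of the Teichm\"uller space $\T_g$. The size of this copy, the \emph{injectivity radius} of $\M_g$ at $X$, is governed by approximate automorphisms: a mapping class moves $X$ a short distance in $\T_g$ exactly when it contains a quasiconformal self-map of $X$ of small dilatation. Having such a map is an open condition on $X$, so the dimension counts that rule out automorphisms say nothing about it.

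Mirzakhani \cite{Mir} showed that it is fruitful to replace the general curve by a random one, chosen according to the Weil--Petersson measure, and to let $g$ grow. Much is now known about the hyperbolic metric of such a curve. It has a spectral gap \cite{Mir}, its short geodesics follow a Poisson law \cite{MP}, and these geodesics lie far apart \cite{MT}.

In this paper we describe the moduli space itself around a random curve. Dehn twists about short geodesics are evident approximate automorphisms, and we prove that their products are the only ones. The main step is to exclude maps that move most points of $X$ a long way. Such a map carries a sparse random graph on $X$ to a disjoint copy of itself. A triangulation containing the two copies has a shorter description than a typical one, because the second copy need not be described. A comparison with the volume of $\M_g$ then shows that these curves are very rare.

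The Teichm\"uller geometry of $\M_g$ in large genus was studied by Fletcher--Kahn--Markovic \cite{FKM}, who estimated the covering numbers of the thick part, and by Rafi--Tao \cite{RT}, who estimated its diameter. Wu \cite{Wu} studied the inradius for the Weil--Petersson metric. We are not aware of an earlier description of the mapping classes that move a random point a bounded distance. Our use of triangulations follows \cite{FKM}, and the comparison of a combinatorial count with the volume of $\M_g$ follows Guth--Parlier--Young \cite{GPY}. The principle that a symmetry shortens a description comes from the theory of random graphs \cite{Bol}, \cite{KSV}. Sparse Poisson processes on hyperbolic surfaces were used for a different purpose in \cite{BCP}.

Our main results are the following two theorems. We say that a statement holds \emph{with high probability} if its Weil--Petersson probability $\Pp_g$ tends to $1$ as $g\to\infty$.

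\begin{theorem}[Theorem~\ref{main1}]
There is a constant $c_0>0$ such that the following hold with high probability.
\begin{enumerate}
\item The primitive closed geodesics of $X$ of length at most $c_0\log g$ are simple and disjoint. Every mapping class that moves $X$ by less than $\frac1{20}\log\log g$ is a product of Dehn twists about them.
\item Two noncommuting Dehn twists move $X$ by at most $(1+o(1))\log\log g$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem~\ref{main2}]
Fix $m\geq1$, and let $\inj_m(X)$ be the injectivity radius, at a point over $X$, of the moduli space of curves with level $m$ structure. For every $t\geq0$,
$$
\lim_{g\to\infty}\Pp_g\big(\inj_m(X)>t\big)=\exp\Big(-\int_0^{\frac{2\pi}m\sinh 2t}\frac{\cosh u-1}{u}\,du\Big).
$$
\end{theorem}

\noindent The case $m=1$ is that of $\M_g$. The first theorem gives the correct order of growth, but we do not determine the best constant in front of $\log\log g$.

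The argument has three stages. In Section~\ref{far} we exclude, by counting, the maps that move most points a long way. In Section~\ref{near} we use the spectral gap to show that all the remaining maps are multitwists. In Section~\ref{law} we compute the displacement of a multitwist and collect the results.

\subsection{Notation}

A point $X$ of $\M_g$ is viewed as a closed hyperbolic surface, with distance $d$, systole $\sys(X)$ and area $a=4\pi(g-1)$. Its universal cover is $\Hh$. All homeomorphisms preserve orientation. The modulus of a flat cylinder is its height divided by its circumference.

The genus is always assumed to be large. The letters $c$ and $C$ denote positive absolute constants, whose values may change from line to line, and the constants in $O(\cdot)$ are absolute. Throughout the paper we set
$$
K=(\log g)^{1/10},\qquad R=K^4,\qquad W=3K^5.
$$

\section{The displacement of mapping classes}

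\subsection{Definition of the injectivity radius}

Let $\Mod_g$ be the mapping class group, and let $\Mod_g[m]$ be the kernel of its action on homology modulo $m$. We refer to \cite{FM} and \cite{Leh} for background.

\begin{definition}
The \emph{displacement} $D_X(\phi)$ of a mapping class $\phi$ of $X$ is the Teichm\"uller distance from $X$ to $\phi X$. It equals half the logarithm of the infimum of the dilatations of the diffeomorphisms of $X$ in the class $\phi$. We set
$$
\inj_m(X)=\tfrac12\min\{D_X(\phi)\mid 1\neq\phi\in\Mod_g[m]\}.
$$
\end{definition}

We shall need two distortion estimates. The first one is pointwise.

\begin{fact}\label{qi}
Let $f$ be a $K$-quasiconformal homeomorphism of $\Hh$. Then
\begin{equation}\label{lip}
d(fx,fy)\leq K\big(d(x,y)+2\big),
\end{equation}
and $f([x,y])$ lies within distance $CK^3$ of the geodesic segment $[fx,fy]$.
\end{fact}

\noindent The inequality follows from \cite[Theorem 5.1]{EMM}. Applied to $f$ and $f^{-1}$, it shows that $f([x,y])$ is a $(K,2K)$-quasigeodesic. The last assertion is then the quantitative Morse lemma of \cite{GS}.

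The second estimate holds on average. A $K$-quasiconformal diffeomorphism $\phi$ of $X$ satisfies $\|d\phi\|^2\leq K\Jac\phi$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{energy}
\int_X\|d\phi\|\leq a\sqrt K.
\end{equation}

\begin{definition}
For such a diffeomorphism we set $B(\phi)=\{x\in X\mid d(x,\phi x)>R\}$. We say that $\phi$ \emph{moves most points} if $\area B(\phi)>3a/4$.
\end{definition}

\subsection{The geometry of a random genus $g$ curve}

We collect here the known properties of random surfaces that enter the proof.

\begin{fact}\label{typ}
There are constants $h_0,c_0>0$ such that, with $\ell_0=c_0\log g$, the following hold with high probability.
\begin{enumerate}[\rm (T1)]
\item The systole of $X$ is at least $1/K$.
\item The Cheeger constant of $X$ is at least $h_0$.
\item The primitive closed geodesics of length at most $\ell_0$ are simple. Their collars of width $\ell_0$ on each side are embedded and pairwise disjoint.
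\item There are at most $e^{3W}$ simple closed geodesics of length at most $2W$.
\end{enumerate}
\end{fact}

\noindent Property (T1) follows from the bound $\Pp_g(\sys<\epsilon)=O(\epsilon^2)$. This bound and (T2) are proved in \cite[Section 4]{Mir}, and (T3) is proved in \cite{MT}. The expected number of simple closed geodesics of length at most $L\geq1$ is $O(Le^L)$, see \cite[Section 4]{Mir} or \cite[Section 2]{Mon}. Hence (T4) follows from Markov's inequality.

\begin{definition}
We call $X$ \emph{typical} if it satisfies (T1)--(T4). We then write $\Sigma$ for the union of the geodesics in (T3), and $\Theta$ for the set of points where the injectivity radius of the surface $X$ is at most $W$.
\end{definition}

\begin{lemma}\label{thin}
Let $X$ be typical. Then $\area\Theta\leq2e^{4W}=o(g)$. Moreover, if $K\leq t\leq K^7$ and $d(x,\Sigma)>t$, then the injectivity radius of $X$ at $x$ exceeds $t/2$.
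\end{lemma}

\begin{proof}
A geodesic loop at $x$ of length at most $t$ is freely homotopic to a power of a component $\gamma$ of $\Sigma$, of length $\ell\leq t$. The distance $w=d(x,\gamma)$ satisfies
$$
\cosh(w)\sinh(\ell/2)\leq\sinh(t/2).
$$
By (T1), this gives $w\leq t/2+\log(2K)\leq t$, which proves the second assertion. For $t=2W$, the points satisfying the displayed inequality for a given $\gamma$ fill an area of at most $2\ell\sinh(W)/\sinh(\ell/2)\leq2e^W$. The first assertion now follows from (T4).
\end{proof}

\section{The maps that move most points}\label{far}

This section is devoted to the following estimate.

\begin{proposition}\label{rare}
The typical curves having a $K$-quasiconformal self-diffeomorphism that moves most points lie in a set of probability at most $\exp(-gK^9)$.
\end{proposition}

\subsection{The volume of a combinatorial type}

We start by reducing estimates of volume to counts of triangulations.

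\begin{lemma}\label{ball}
For every $X\in\T_g$, the images of $X$ under quasiconformal maps of dilatation at most $7/5$ form a subset of $\T_g$ of Weil--Petersson volume at most $C^g$.
\end{lemma}

\begin{proof}
Such a map has Beltrami coefficient of supremum norm at most $1/6$. By the Nehari--K\"uhnau--Lehto bound and the Ahlfors--Weill theorem \cite[Chapters II and V]{Leh}, the same point of $\T_g$ is represented by a harmonic Beltrami differential of norm at most $1/2$. Let $U$ be the ball of radius $1/2$, for the supremum norm, in the space of harmonic Beltrami differentials on $X$. We bound the volume of the image of $U$ in $\T_g$.

At $\mu\in U$, the derivative in the direction $\nu$ is represented by a Beltrami differential of supremum norm at most $\|\nu\|_\infty/(1-\|\mu\|^2_\infty)\leq\frac43\|\nu\|_\infty$. The Weil--Petersson norm of a tangent vector is at most the $L^2$ norm of any representative. Thus the derivative at $\mu$ maps $U$, viewed as a set of tangent vectors, into a Euclidean ball of radius $\sqrt a$. Integrating the Jacobian over $U$, we see that the volume of the image is at most the volume of this ball, which is
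$$
(\pi a)^{3g-3}/(3g-3)!\leq C^g.
$$
A different normalization of the metric only changes $C$.
\end{proof}

For small $\sigma>0$, a \emph{$\sigma$-triangulation} is a geodesic triangulation whose edge lengths lie in $[\sigma/2,3\sigma]$ and whose angles are at least $\pi/8$. It has $O(g/\sigma^2)$ edges.

\begin{lemma}\label{tri}
Let $\sigma$ be small, and assume $\sys(X)\geq10\sigma$. Let $\Gamma\subset X$ be a finite union of smooth arcs. Then $X$ has a $\sigma$-triangulation whose edges meet $\Gamma$ in at most $C\length(\Gamma)/\sigma$ points.
\end{lemma}

\begin{proof}
Take a Delaunay triangulation of a maximal $\sigma$-separated set. Its triangles have sides at least $\sigma$ and circumradius at most $\sigma$, hence angles at least $\pi/7$. Move each vertex, independently and uniformly, in a disc of radius $c\sigma$. If $c$ is small, the result is always a $\sigma$-triangulation.

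The endpoints of an edge have joint density $O(\sigma^{-4})$. By Crofton's formula, the segments of length at most $3\sigma$ that cross an arc of length $s$, counted with multiplicity, have measure $O(\sigma^3s)$. The expected number of intersections of an edge with $\Gamma$ is therefore at most $C/\sigma$ times the length of $\Gamma$ in a ball of radius $4\sigma$ around that edge. These balls have bounded overlap, and summing over the edges proves the claim.
\end{proof}

We define the \emph{type} of a $\sigma$-triangulation to be its oriented combinatorial structure, together with its edge lengths rounded down to multiples of $c_1\sigma$. Here $c_1$ is a small absolute constant. Each combinatorial structure with at most $N$ edges underlies at most $C^N$ types.

\begin{lemma}\label{type}
For small $\sigma$, the curves that have a $\sigma$-triangulation of a given type lie in a set of probability at most $C^gg^{-2g}$.
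\end{lemma}

\begin{proof}
Given two such curves, map each triangle of the first to the corresponding triangle of the second, using barycentric coordinates in the hyperboloid model. These maps agree along the edges. After rescaling by $1/\sigma$, they are uniformly $C^1$-close to Euclidean isometries when $\sigma$ and $c_1$ are small. The resulting homeomorphism thus has dilatation at most $7/5$. We conclude by Lemma~\ref{ball}, since the volume of $\M_g$ is at least $c^gg^{2g}$ by \cite{MZ}.
\end{proof}

\subsection{The number of graphs with a repeated subgraph}

A graph embedded in a closed oriented surface is \emph{cellular} if all its faces are discs. An embedded graph inherits a ribbon structure, that is, a cyclic order on the half-edges at each vertex.

\begin{lemma}\label{count}
Consider the cellular graphs $M$, with at most $N$ edges, on a surface $S$ of genus $g$, that have the following property. There is a ribbon graph $\Gamma$ with $v$ vertices and $e$ edges, with no isolated vertex and no cycle of length less than $10$, such that $M$ contains two disjoint subdivisions $\Gamma_1,\Gamma_2$ of $\Gamma$ as ribbon subgraphs. Up to homeomorphism, the number of such $M$ is at most
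$$
C^N(2N)^{2g-\frac35e+3v}.
$$
\end{lemma}

\begin{proof}
We use homology modulo $2$. Let $\varrho$ be the rank of $H_1(\Gamma_1\sqcup\Gamma_2)\to H_1(S)$, and let $k$ be the number of components of $\Gamma$. The source has dimension $2(e-v+k)$. The kernel has dimension $q-1$, where $q$ is the number of components of $S\setminus(\Gamma_1\sqcup\Gamma_2)$.

A component of $\Gamma$ that is a tree has one boundary walk. Each boundary walk of any other component contains a cycle, so it has length at least $10$. The boundary walks of $\Gamma$ have total length $2e$. Hence $q\leq2(k+e/5)$, and
\begin{equation}\label{rank}
\varrho\geq\tfrac85e-2v.
\end{equation}

Extend a maximal forest of $\Gamma_1\sqcup\Gamma_2$ to a spanning tree of $M$, and cut all the other edges at their midpoints. We obtain a plane tree with at most $2N$ edges, which we root arbitrarily. We call the cut ends \emph{stubs}. We mark the stubs, the edges of $\Gamma_1$, the edges of $\Gamma_2$, and the vertices that come from vertices of $\Gamma$. There are at most $C^N$ such marked trees. To recover $M$ we must pair the stubs, and we do so in four steps.

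\begin{enumerate}
\item We pair the stubs of $\Gamma_1$. There are at most $e$ pairs, hence at most $(2N)^e$ choices. This determines $\Gamma_1$.

\item At each of the $v$ marked vertices of $\Gamma_1$, we specify which half-edge of $\Gamma_2$ corresponds to the first half-edge of $\Gamma_1$. There are at most $(2N)^v$ choices. The cyclic orders then determine the correspondence on all half-edges at marked vertices. Each subdivided edge of $\Gamma_2$ was cut at most once, so the pairing of the stubs of $\Gamma_2$ is determined.

\item The fundamental cycles of the edges restored so far span a subspace of $H_1(S)$ of dimension $\varrho$. We restore $2g-\varrho$ further edges, chosen so that the fundamental cycles span $H_1(S)$. Selecting and pairing their stubs takes at most $2^{2N}(2N)^{2g-\varrho}$ choices.

\item The graph $M'$ restored so far is connected and satisfies $H_1(S,M')=0$. By duality, its faces are discs. The remaining edges are disjoint chords of these discs, so their pairing is encoded by a word of parentheses. There are at most $2^{2N}$ such words.
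\end{enumerate}

The total is at most $C^N(2N)^{e+v+2g-\varrho}$, and we conclude by \eqref{rank}.
\end{proof}

\subsection{The construction of a repeated subgraph}

We now show that a map that moves most points produces a graph to which Lemma~\ref{count} applies. Set $n=a/K$.

\begin{lemma}\label{graph}
Let $X$ be typical, and let $\phi$ be a $K$-quasiconformal diffeomorphism of $X$ that moves most points. Then there is an embedded graph $\Gamma\subset X$, with geodesic edges, such that:
\begin{enumerate}
\item $\Gamma$ has at most $2n$ vertices and between $25n$ and $200n$ edges;
\item $\Gamma$ has no isolated vertex and no cycle of length less than $10$;
\item $\Gamma$ and $\phi(\Gamma)$ are disjoint, and their total length is at most $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{thin}, the set $\Omega=B(\phi)\setminus\Theta$ has area at least $2a/3$. Let $r$ be the radius of a hyperbolic disc of area $200K$, so that $r=\log K+O(1)$. Take a Poisson process of intensity $1/K$ on $\Omega$. Join any two of its points at distance at most $r$ by the shortest geodesic, which is unique because $r<W$. Call the resulting graph $H$.

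\emph{The size of $H$.} Give the geodesic segments in $\Hh$ of length at most $r$ the measure $\frac12K^{-2}\,dx\,dy$, where $x,y$ are the ordered endpoints. It descends to a measure $\nu$ on segments in $X$, of total mass $100n$. The edges of $H$ have intensity equal to the restriction of $\nu$ to the segments with both endpoints in $\Omega$. Each endpoint is uniformly distributed under $\nu$, so the expected number of edges lies between $100n/3$ and $100n$. Its variance is at most $100n+200^2n$. With probability tending to $1$, the graph $H$ therefore has between $30n$ and $200n$ edges, and at most $2n$ vertices.

\emph{The crossings.} The measure on segments in $\Hh$ is invariant under isometries. Hence there is a constant $\eta\leq100r/K$ such that, for every function $F\geq0$ and every smooth arc $\alpha$,
$$
\int\Big(\int_\varepsilon F\,ds\Big)d\nu(\varepsilon)=\eta\int_XF,
\qquad
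\int\#(\alpha\cap\varepsilon)\,d\nu(\varepsilon)=\frac2\pi\,\eta\length(\alpha).
$$
The second identity is Crofton's formula. By the first identity and \eqref{energy}, the expected total length of $H$ and $\phi(H)$ is at most $2\eta a\sqrt K=o(g)$.

Call an ordered pair of edges $(\varepsilon,\varepsilon')$ with no common vertex \emph{bad} if $\varepsilon'$ meets $\varepsilon$ or $\phi(\varepsilon)$. The intensity of pairs with no common vertex is at most $\nu\otimes\nu$. The expected number of bad pairs is thus at most
$$
2\eta^2a\sqrt K=O\big(nr^2/\sqrt K\big)=o(n).
$$
Now let $\varepsilon,\varepsilon'$ be two edges, possibly equal, with a common vertex $x$. If they are distinct, then almost surely they meet only at $x$. By \eqref{lip}, the arc $\phi(\varepsilon)$ lies within $K(r+2)$ of $\phi(x)$. Since $d(x,\phi x)>R>r+K(r+2)$, it does not meet $\varepsilon'$.

\emph{The short cycles.} A cycle of $H$ with $j$ edges, $3\leq j\leq9$, lies in an embedded disc, because $9r<W$. Consider a random walk in $\Hh$ whose steps are uniform in discs of radius $r$. Let $p_j$ be the probability that it is within $r$ of its origin after $j-1$ steps. The expected number of $j$-cycles is at most $200^{j-1}np_j$.

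After $j-2\geq1$ steps, the walk is within $r/2$ of its origin with probability $O(e^{-r/2})$. Two discs of radius $r$ whose centres are more than $r/2$ apart intersect inside a disc of radius $3r/4+O(1)$. Hence $p_j=O(e^{-r/4})$, and the expected number of short cycles is $o(n)$.

By Markov's inequality, some outcome $H$ has the size found above, has at most $n$ bad pairs and short cycles in all, and satisfies $\length H+\length\phi(H)\leq g$. We obtain $\Gamma$ by deleting one edge from each bad pair and each short cycle, and then deleting the isolated vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rare}]
Let $X$ and $\phi$ be as in Lemma~\ref{graph}, and let $\Gamma$ be the graph constructed there. Apply Lemma~\ref{tri} to $\Gamma\cup\phi(\Gamma)$, with $\sigma=1/(10K)$. Superimpose the triangulation and the two graphs, and add at most $4n$ edges to make the union connected. This gives a cellular graph $M$ with at most $N=O(gK^2)$ edges. Since $\phi$ preserves orientation, $M$ contains two disjoint subdivisions of the ribbon graph $\Gamma$.

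In Lemma~\ref{count} we now have $\frac35e-3v\geq9n$. The type of the triangulation is recovered from $M$ by marking some edges and vertices and choosing the rounded lengths, which takes at most $C^N$ choices. Summing over $v$ and $e$, the number of types that occur is at most
$$
C^N(2N)^{2g-9n}\leq e^{O(gK^2)}g^{2g-9n}.
$$
By Lemma~\ref{type}, the probability in question is at most $\exp(O(gK^2)-9n\log g)$. This proves the claim, since $n\log g=4\pi(g-1)K^9$.
\end{proof}

\section{The remaining maps}\label{near}

The result of this section is deterministic.

\begin{proposition}\label{twist}
Let $X$ be typical, and let $\phi$ be a $K$-quasiconformal diffeomorphism of $X$ that does not move most points. Then $\phi$ is isotopic to a product of Dehn twists about the components of $\Sigma$.
\end{proposition}

We first show that the displacement of a point is controlled by that of the points around it.

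\begin{lemma}\label{fill}
Let $f$ be a $K$-quasiconformal homeomorphism of $\Hh$. Suppose that $d(y,fy)\leq R$ for more than $1/8$ of the points $y$ on the circle of radius $2R$ about $x$. Then $d(x,fx)\leq R$.
\end{lemma}

\begin{proof}
Choose three such points $y_1,y_2,y_3$ whose directions from $x$ make angles at least $\pi/20$ with each other. Then $x$ lies within a bounded distance of each segment $[y_i,y_j]$. Put $z=fx$ and $z_i=fy_i$. By Fact~\ref{qi}, the point $z$ lies within $CK^3$ of each segment $[z_i,z_j]$.

Seen from $x$, the disc of radius $R$ about $y_i$ subtends an angle $O(e^{-R})$. The directions of the $z_i$ therefore make angles at least $\pi/30$ with each other. We may assume $z\neq x$. Then two of these directions, say those of $z_1$ and $z_2$, make angles at least $\pi/60$ with the direction of $z$. Thus $d(z,z_i)\geq d(z,x)+d(x,z_i)-C$ for $i=1,2$, and
$$
2d(x,z)+d(z_1,z_2)-2C\leq d(z,z_1)+d(z,z_2)\leq d(z_1,z_2)+2CK^3.
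$$
Hence $d(x,z)=O(K^3)$, which is less than $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twist}]
Write $B=B(\phi)$, and let $A$ be the operator on $L^2(X)$ that averages over circles of radius $2R$ in $\Hh$. We claim that
\begin{equation}\label{stay}
A1_B\geq7/8\quad\text{on }B\setminus\Theta.
\end{equation}
Suppose this fails at a point, and let $x\in\Hh$ be a lift of it. For more than $1/8$ of the points $y$ on the circle about $x$, there is a lift $f_y$ of $\phi$ with $d(y,f_yy)\leq R$. By \eqref{lip},
$$
d(x,f_yx)\leq3R+K(2R+2)\leq W.
$$
The closed disc of radius $W$ about $x$ embeds in $X$, so all the $f_y$ are the same lift. Lemma~\ref{fill} then shows that our point is not in $B$. This contradiction proves \eqref{stay}.

By (T2) and Cheeger's inequality, the nonzero eigenvalues of the Laplacian are bounded below by a constant $\lambda_0\in(0,1/4)$. On the eigenspace of eigenvalue $\lambda$, the operator $A$ acts by the spherical function $\omega_\lambda(2R)$. For $\lambda\geq\lambda_0$ one has $|\omega_\lambda(2R)|\leq\omega_{\lambda_0}(2R)$, and the right-hand side tends to zero as $R\to\infty$. Thus $A$ has norm $o(1)$ on functions of mean zero.

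Let $b=\area(B)/a\leq3/4$. By \eqref{stay},
$$
\tfrac1{64}\area(B\setminus\Theta)\leq\|A(1_B-b)\|_2^2\leq\tfrac1{128}\area(B).
$$
It follows that $\area B\leq2\area\Theta\leq4e^{4W}$.

Now let $x\in X$ be arbitrary. By (T3), there is a point $x'$ with $d(x,x')\leq20W$ and $d(x',\Sigma)>10W$. By Lemma~\ref{thin}, the disc of radius $5W$ about $x'$ is embedded. Its area exceeds $4e^{4W}$, so it contains a point outside $B$. Applying \eqref{lip} once more, we get
$$
d(x,\phi x)\leq25W+R+K(25W+2)=O(K^6).
$$

Let $X_0$ be the complement of the open collars of width $2K^7$ about $\Sigma$. At every point of $X_0$ the injectivity radius exceeds $K^7/2$. For $x\in X_0$, the shortest geodesic from $x$ to $\phi(x)$ is therefore unique and depends continuously on $x$. Hence $\phi|_{X_0}$ is homotopic to the inclusion.

In particular, $\phi$ fixes the isotopy class of each oriented component of $\Sigma$, and of each component $Z$ of $X_0$. The subgroup $\pi_1(Z)$ is its own normalizer in $\pi_1(X)$, so the mapping class induced on $Z$ is trivial. Thus $\phi$ lies in the kernel of the homomorphism that cuts along $\Sigma$. This kernel is generated by the Dehn twists about the components of $\Sigma$ \cite[Proposition 3.20]{FM}.
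\end{proof}

\section{The injectivity radius}\label{law}

\subsection{The displacement of multitwists}

The shear $(x,y)\mapsto(x+ty,y)$ has singular values $\exp(\pm\arcsinh(|t|/2))$. Consequently, if $\gamma$ is the core of an annulus of modulus $\mu$ in $X$, then the $k$th power of the Dehn twist $T_\gamma$ has a representative supported in the annulus, which gives
\begin{equation}\label{shear}
D_X(T_\gamma^k)\leq\arcsinh\big(|k|/(2\mu)\big).
\end{equation}
On a typical curve, this bound is essentially attained by the short geodesics.

\begin{proposition}\label{disp}
Let $X$ be typical, and let $\gamma_i$ be the components of $\Sigma$, of lengths $\ell_i$. Let $\phi=\prod T_{\gamma_i}^{k_i}$ and $s=\max|k_i|\ell_i$. Then
$$
D_X(\phi)=\arcsinh\big(s/(2\pi)\big)+O(e^{-\ell_0}).
$$
\end{proposition}

\begin{proof}
The collars in (T3) are disjoint and have moduli $(\pi-O(e^{-\ell_0}))/\ell_i$. Shearing all of them at once gives the upper bound.

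For the lower bound we use Gr\"otzsch's length--area method. Let $\gamma$, of length $\ell$, be a component that attains the maximum $s$. Identify $\Hh$ conformally with the strip $\mathbb R\times(0,\pi)$, so that the middle line lifts $\gamma$ and the corresponding deck transformation is the translation by $\ell$.

Consider the representative of $\phi$ supported in narrow annuli about $\Sigma$. It has a lift that is the identity on the complementary region just below the middle line, and the translation by $\pm s$ on the region just above it. By symmetry we may take the sign to be positive. Every other lift of a component of $\Sigma$ is at distance at least $2\ell_0$ from the middle line. It therefore cuts off a boundary interval of Euclidean length at most $\epsilon=Ce^{-\ell_0}$. So the boundary values of our lift are within $\epsilon$ of the identity at the bottom of the strip, and within $\epsilon$ of the translation by $s$ at the top.

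Any diffeomorphism in the class $\phi$ has a lift $f$ with these same boundary values, and $f$ commutes with the translation by $\ell$. Let $K'$ be its dilatation. We may assume $s'=s-2\epsilon>0$. For $u\geq0$, the segments from $(x,0)$ to $(x+u,\pi)$ foliate the strip, and their images have Euclidean length at least $(\pi^2+(u+s')^2)^{1/2}$. Integrate over one period, and use the Cauchy--Schwarz inequality together with $\|df\|^2\leq K'\Jac f$. This gives
$$
K'\geq\frac{\pi^2+(u+s')^2}{\pi^2+u^2}.
$$
The maximum of the right-hand side over $u\geq0$ is $\exp(2\arcsinh(s'/(2\pi)))$, and the lower bound follows.
\end{proof}

\subsection{The limit laws for $\M_g$ and its level covers}

We can now put the three stages together.

\begin{theorem}\label{main1}
The following hold with high probability.
\begin{enumerate}
\item The primitive closed geodesics of $X$ of length at most $c_0\log g$ are simple and disjoint. Every mapping class $\phi$ with $D_X(\phi)<\frac1{20}\log\log g$ is a product of Dehn twists about them.
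\item There are two noncommuting Dehn twists whose displacements are at most $(1+o(1))\log\log g$.
\end{enumerate}
\end{theorem}

\begin{proof}
A mapping class as in (1) contains a $K$-quasiconformal diffeomorphism. Hence (1) follows from Fact~\ref{typ} and Propositions~\ref{rare} and~\ref{twist}.

For (2), put $\sigma=1/\log\log g$. By \cite[Section 4]{Mir}, with high probability $X$ has systole at least $10\sigma$ and diameter $O(\log g)$. Take a $\sigma$-triangulation, and a tree of shortest paths from one vertex in its $1$-skeleton. The fundamental cycles of this tree are simple closed curves with $O(\sigma^{-1}\log g)$ edges. They generate $H_1(X,\mathbb Z)$, so two of them have nonzero intersection number. The twists about these two curves do not commute.

The $c\sigma$-neighbourhood of each curve is an annulus of area $O(\sigma\log g)$. Every path across it has length at least $c\sigma$, so its modulus is at least $c\sigma/\log g$. We conclude by \eqref{shear}.
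\end{proof}

\begin{theorem}\label{main2}
For every $m\geq1$ and every $t\geq0$,
$$
\lim_{g\to\infty}\Pp_g\big(\inj_m(X)>t\big)=\exp\Big(-\int_0^{\frac{2\pi}m\sinh 2t}\frac{\cosh u-1}{u}\,du\Big).
$$
\end{theorem}

\begin{proof}
Let $X$ be typical. We first check that $X\setminus\Sigma$ is connected. Otherwise, some components of $\Sigma$, of total length $\ell$, would cut $X$ into two parts. By (T3), each part would have area at least $\ell\sinh\ell_0$, which contradicts (T2).

The classes of the $\gamma_i$ therefore extend to a symplectic basis of $H_1(X,\mathbb Z)$. So $\prod T_{\gamma_i}^{k_i}$ belongs to $\Mod_g[m]$ if and only if $m$ divides every $k_i$. By Theorem~\ref{main1} and Proposition~\ref{disp}, with high probability
$$
\min\{\inj_m(X),\,t+1\}=\min\Big\{\frac12\arcsinh\frac{m\sys(X)}{2\pi},\,t+1\Big\}+o(1).
$$
Mirzakhani and Petri \cite{MP} proved that the number of primitive closed geodesics of length at most $x$ converges in law to a Poisson variable of mean $\int_0^x\frac{\cosh u-1}u\,du$. Hence
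$$
\lim_{g\to\infty}\Pp_g(\sys(X)>x)=\exp\Big(-\int_0^x\frac{\cosh u-1}u\,du\Big).
$$
This limit is continuous in $x$, and the statement follows.
\end{proof}

\begin{remark}
The same argument shows that, on a typical curve, no nontrivial multitwist about $\Sigma$ acts trivially on integral homology. Thus, with high probability, the Torelli space has injectivity radius at least $\frac1{40}\log\log g$ at every point over $X$. By contrast, the injectivity radius of any fixed level cover stays bounded in probability.
\end{remark}

\end{document}
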